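# Planar algebras and (1+1)-dimensional TQFTs: the full classification, and the failure of every genus bound at index 6

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kodiyalam, Pati and Sunder identified subfactor planar algebras with certain unitary TQFTs on a category $\mathcal D$ of decorated surfaces. We classify all TQFTs on $\mathcal D$ over any field, and all unitary ones, with no side conditions. We give one numerical equation that decides when a unitary theory is an ordinary defect TQFT. We then show that, although closed surfaces determine a subfactor planar algebra, closed surfaces of bounded genus do not. This fails for every bound, already for a single irreducible planar algebra of index 6.

## 1. Introduction

### Previous results

The morphisms of $\mathcal D$ are oriented surfaces carrying shaded curves and a decomposition into planar pieces (§2). For a TQFT $V$, let $P_c$ be the state space of the circle of colour $c\in\{0_+,0_-,1,2,\dots\}$.

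* Kodiyalam, Pati and Sunder [KPS] associate to each subfactor planar algebra $P$ a unitary TQFT $V_P$, which determines $P$. Their main theorem says that a unitary TQFT has this form if and only if $P_{0_\pm}=\mathbb C$ and $P_1\ne0$.
* By Kodiyalam and Sunder [KS], the values of $V_P$ on closed surfaces of all genera determine $P$. McNamara and Wang [MW] recently obtained such a reconstruction theorem for general unitary field theories.
* For ordinary defect cobordisms, which have no planar decomposition, Davydov, Kong and Runkel [DKR] extract a pivotal 2-category from a TQFT. Müller [Mü] describes its unitary structure. Wesley [We] classifies fully extended unitary theories in dimensions 1+1 and 2+1 under finiteness assumptions.
* In physics, two-dimensional theories with fusion category symmetry are described by module categories [TW, HLS].

### New results

A *planar algebra* is an algebra over Jones's operad of shaded tangles [J], with a tangle $T$ acting by $Z_T$. We assume neither connectedness nor scalar loop values. Let $\mathrm{tr}:P_k\to P_{0_+}$ be the right closure, with $\mathrm{tr}=\mathrm{id}$ on $P_{0_\pm}$. Let $\mathrm{tr}':P_1\to P_{0_-}$ be the left closure.

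A *traced planar algebra* is a planar algebra with finite-dimensional spaces, together with functionals $\psi:P_{0_\pm}\to\Bbbk$ such that:

* **(S)** $\psi\circ\mathrm{tr}=\psi\circ\mathrm{tr}'$ on $P_1$;
* **(N)** each form $\beta_c(x,y)=\psi(\mathrm{tr}(xy))$ on $P_c$ is nondegenerate.

It is *positive* if it is a complex planar $*$-algebra and each $\beta_c(x^*,y)$ is an inner product.

**Theorem A (classification).**

1. Over any field, restriction to tangles and discs is an equivalence from the groupoid of TQFTs on $\mathcal D$ to the groupoid of traced planar algebras.
2. In the same way, unitary TQFTs are equivalent to positive traced planar algebras.
3. Up to unitary equivalence, unitary TQFTs correspond bijectively to triples $(\mathcal C,X,w)$. Here $\mathcal C$ is a unitary multitensor category with a decomposition $1=1_+\oplus1_-$, and it is generated by $1_\pm$, the object $X=1_+\otimes X\otimes1_-$, and $\bar X$. The datum $w$ is an arbitrary positive function on the set $I=I_+\sqcup I_-$ of simple summands of $1$.
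4. The unitary TQFTs with $\dim P_{0_\pm}=1$ and $P_1\neq0$ correspond to triples $(P,w_+,w_-)$. Here $P$ is a subfactor planar algebra, and $w_\pm>0$ are the values of the white and black spheres.

The theorem of [KPS] is the case $w_+=w_-=1$ of (4). Its condition "$P_{0_\pm}=\mathbb C$" must be read as including this normalisation. Indeed, multiplying $V_P$ by $2^{\chi(\Sigma)}$ preserves unitarity and all state spaces, but changes the value of the sphere.

Next we decide when the planar decomposition can be forgotten. Let $D$ be the $I_+\times I_-$ matrix of quantum dimensions of the objects $1_i\otimes X\otimes 1_j$. Put $m=\max(1,\min(|I_+|,|I_-|))$.

**Theorem B (descent).** Every unitary TQFT on $\mathcal D$ satisfies
$$\dim P_k\le \operatorname{Tr}\big((DD^T)^k\big)\qquad(k\ge1).$$
The following are equivalent:

1. $V$ does not depend on the planar decompositions;
2. equality holds for the single value $k=m$;
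3. $V$ is the state sum of a finite bipartite multigraph with positive vertex weights.

The weighted graph is unique, and $m$ cannot in general be lowered.

The equivalence of (1) and (3) is what [TW, HLS] lead one to expect. The new point is the criterion (2).

Our main result shows that the reconstruction theorems of [KS, MW] cannot be cut off at any genus, even when the index and the dimensions of all state spaces are fixed.

**Theorem C (no genus bound).** There is an irreducible subfactor planar algebra $P$ of index $6$ with the following property. For every $g$ there are $\varepsilon>0$ and pairwise non-isomorphic irreducible subfactor planar algebras $P^t$ of index $6$, for $0\le t\le\varepsilon$, such that $P^0=P$ and
$$V_{P^t}(M)=V_P(M)$$
for every closed morphism $M$ whose components have genus at most $g$.

Uncountably many planar algebras of index 6 were known from the Bisch–Haagerup construction [BH, BDG], on which our examples are modelled. What is new is their agreement up to an arbitrary genus. For modular categories, particular families of invariants are known to be incomplete; see [LT].

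The index $6$ cannot be replaced by any number in $(4,21/4]$. There are only finitely many subfactor planar algebras at each such index [AMP], so [KS] gives a genus bound there.

Theorem C rests on a result about groups.

**Theorem D.** There is a quotient $\Gamma$ of $\mathbb Z/2*\mathbb Z/3$, in which both factors embed, with the following property. For every $g$ there is a homomorphism $\omega:H_3(\Gamma;\mathbb Z)\to\mathbb Z$ such that:

* $\omega(f_*[W])=0$ for every closed oriented 3-manifold $W$ of Heegaard genus at most $g$ and every $f:W\to B\Gamma$;
* $\omega(f_*[W])=1$ for some closed connected oriented $W$ and some $f$.

## 2. The category $\mathcal D$

Let $S_{0_+}$ and $S_{0_-}$ be a white and a black oriented circle. For $k\geq1$, let $S_k$ be an oriented circle with $2k$ marked points, alternately shaded intervals, and a distinguished white interval. The objects of $\mathcal D$ are finite disjoint unions of these circles.

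A morphism is represented by:

* a compact oriented surface $\Sigma$ with parametrised input and output circles;
* a properly embedded 1-manifold $\ell$ ending at the marked points, with a checkerboard shading of its complement;
* a *planar decomposition* $\Pi$, that is, finitely many disjoint interior circles, transverse to $\ell$, that cut $\Sigma$ into pieces of genus zero.

Representatives are identified under three moves:

* (I) orientation-preserving diffeomorphisms that preserve all the data;
* (II) isotopy of $\Pi$, with $\ell$ fixed;
* (III) adding circles to $\Pi$.

Composition glues surfaces and adds the gluing circles to $\Pi$. The morphism $M^\dagger$ is $M$ with its orientation reversed and its inputs and outputs exchanged. A *TQFT* is a symmetric monoidal functor to vector spaces. A *unitary TQFT* is a symmetric monoidal dagger functor to finite-dimensional Hilbert spaces.

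This is the category of [KPS], up to two harmless changes. There each circle occurs in two copies $c,\bar c$, which are unitarily isomorphic via a cylinder, and we keep only one. We also allow $\Pi=\emptyset$ on a sphere, where all decompositions are equivalent anyway.

A *region* is the closure of a component of $\Sigma\setminus\ell$. On a surface of genus zero, move III removes $\Pi$. So connected genus-zero morphisms with one output are exactly planar tangles. A connected genus-zero morphism with no output is called a *network*.

Let $r_c$ be a reflection of $S_c$ that preserves the shading and the distinguished interval. Composing an output parametrisation with $r_c$ turns it into an input. Write $M^\flat$ for the result of doing this to all outputs of $M$, and put $e_c=(\mathrm{id}_{S_c})^\flat$. The network $e_c$ is symmetric in its two inputs. By move III, $e_c$ and $e_c^\dagger$ satisfy the zigzag identities.

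## 3. Proof of Theorem A

The cutting construction and the use of parallel copies below follow [KPS].

### 3.1 From TQFTs to planar algebras

A TQFT $V$ restricts to a planar algebra. Let $\psi$ be the value of the white or black disc with one input. Both sides of (S) are the value of a disc containing one arc, so (S) holds. Also $\beta_c=V(e_c)$. The zigzag identities show that $P_c$ is finite-dimensional, that (N) holds, and that $V(e_c^\dagger)$ is the inverse form $\beta_c^{-1}\in P_c\otimes P_c$.

Cutting along $\Pi$ builds every morphism from networks and the $e_c^\dagger$, using composition, disjoint union and permutations. Every network is a tangle followed by a disc. Hence a family of linear isomorphisms $P_c\to P'_c$ defines an isomorphism of TQFTs if and only if it preserves the tangle actions and $\psi$. So restriction is fully faithful.

### 3.2 From planar algebras to TQFTs

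Let $(P,\psi)$ be traced.

**Networks.** Removing a small disc around a point $z\notin\ell$ turns a network $N$ into a tangle $N_z$ with output $0_\pm$. Put $\mathrm{ev}_N=\psi\circ Z_{N_z}$.

Moving $z$ within a region does not change $N_z$. Suppose $z,z'$ are adjacent across a string. Removing a disc around a point of that string gives a tangle $T$ with output colour 1. The tangles $N_z,N_{z'}$ are $\mathrm{tr}\circ T$ and $\mathrm{tr}'\circ T$, in some order. By (S), $\mathrm{ev}_N$ is independent of $z$.

It follows that $\mathrm{ev}_{e_c}=\beta_c$, so $\beta_c$ is symmetric. It also follows that inserting a tangle $T$ into an input of $N$ precomposes $\mathrm{ev}_N$ with $Z_T$.

**Gluing two networks.** Let $N$ be obtained by gluing an input of $N'$ to an input of $N''$ via $r_c$. Write $N''=T^\flat$, where the output of $T$ is the glued circle. Then $N$ is $N'$ with $T$ inserted, and $\mathrm{ev}_{N''}(x,y)=\beta_c(x,Z_Ty)$. Writing $\beta_c^{-1}=\sum x_i\otimes x^i$, we get
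$$\sum_i\mathrm{ev}_{N'}(y',x_i)\,\mathrm{ev}_{N''}(x^i,y)=\mathrm{ev}_{N'}(y',Z_Ty)=\mathrm{ev}_N(y',y).\tag{1}$$

**Morphisms without outputs.** Parametrise each circle of $\Pi$ by a shading-preserving map $\phi$ from some $S_c$. Cut along it, and parametrise the two new inputs by $\phi$ and $\phi r_c$, as the orientations dictate. Define $\mathrm{ev}_M$ by tensoring the values of the resulting networks and contracting each new pair of inputs with $\beta_c^{-1}$.

Replacing $\phi$ by $\phi r_c$ changes nothing. An orientation-preserving change of $\phi$ acts on the two inputs by rotation tangles $R,R'$ with $e_c\circ(R\sqcup R')=e_c$. These preserve $\beta_c$, hence also $\beta_c^{-1}$. So $\mathrm{ev}_M$ is independent of the choices.

It is clearly invariant under move I, and it is invariant under move III by (1).

For move II, take any planar decomposition $\Pi$, not necessarily transverse to $\ell$. Choose a disjoint parallel copy $\Pi'$ that is transverse to $\ell$. Every transverse decomposition $\Pi''$ close to $\Pi$ is disjoint from $\Pi'$. Passing through $\Pi'\cup\Pi''$ by move III shows that $\Pi''$ and $\Pi'$ give the same value. Transverse decompositions are dense, so the value extends to a locally constant function of $\Pi$. It is therefore constant along isotopies.

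**All morphisms.** Define $V(M)$ from $\mathrm{ev}_{M^\flat}$ by raising the output indices with $\beta^{-1}$. Identities, permutations and disjoint unions are preserved. Composition is preserved because the gluing circles belong to $\Pi$. Finally, $V(T)=Z_T$ for tangles, and the discs give $\psi$. This proves (1).

### 3.3 Unitarity

Let $M^*$ be $M$ with its orientation reversed and all parametrisations composed with the reflections $r_c$. For tangles this is Jones's adjoint. Up to the order of the inputs, $(M^\dagger)^\flat=(M^\flat)^*$.

Suppose each $P_c$ has an inner product and a basis that is orthonormal both for it and for $\beta_c$. Let $*$ be the conjugation fixing this basis. In these bases $V(M)$ and $\mathrm{ev}_{M^\flat}$ have the same coefficients. So $V$ is unitary exactly when
$$\mathrm{ev}_{M^*}(x_1^*,\dots,x_n^*)=\overline{\mathrm{ev}_M(x_1,\dots,x_n)}\tag{2}$$
for all $M$ without outputs. By the cutting formula it suffices to check (2) for networks. For networks, (2) is equivalent to the two conditions
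$$Z_{T^*}(x_1^*,\dots,x_n^*)=Z_T(x_1,\dots,x_n)^*,\qquad\psi(x^*)=\overline{\psi(x)}.$$

It remains to find such bases in each direction.

If $(P,\psi)$ is positive, choose orthonormal bases of self-adjoint elements. The condition on $\psi$ holds because $\psi(x^*)=\langle x,1\rangle$ and $\psi(x)=\langle1,x\rangle$.

If $V$ is unitary, let $Q$ be the symmetric matrix of $\beta_c$ in an orthonormal basis. The identity $V(e_c^\dagger)=V(e_c)^*$ says that $Q^{-1}=\bar Q$. So $\beta_c(x^*,y)=\langle x,y\rangle$ defines an antiunitary involution, and we choose an orthonormal basis of fixed vectors. This proves (2).

### 3.4 The weights

Let $V$ be unitary. Each $P_c$ is a C\*-algebra, through its left regular representation. Let $p_i$, for $i\in I_\pm$, be the minimal projections of the commutative algebra $P_{0_\pm}$. Put $w_i=\psi(p_i)>0$, and call $V$ *normalised* if $w\equiv1$.

Let $\sigma$ label the white and black regions of $M$ by elements of $I_+$ and $I_-$. Define $V(M;\sigma)$ by making a hole in each region $R$ and inserting $p_{\sigma(R)}$. The position of the hole is irrelevant: to move it across a circle of $\Pi$, add a parallel circle on its other side and delete the first. In particular, two insertions in one region multiply.

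Thus $V(M)=\sum_\sigma V(M;\sigma)$. A composite $V(M'';\sigma'')V(M';\sigma')$ equals $V(M''\circ M';\sigma)$ if the labellings glue to a labelling $\sigma$, and is zero otherwise.

For $\lambda:I\to\mathbb R_{>0}$ define the *Euler twist* (compare [CRS]) by
$$V^\lambda(M)=\sum_\sigma V(M;\sigma)\prod_R\lambda_{\sigma(R)}^{\ \chi(R)-\frac12\chi(R\cap\partial\Sigma)}.$$
The exponents add under gluing, vanish on identity cylinders and are unchanged by $\dagger$. So $V^\lambda$ is a unitary TQFT. Its minimal projections are $\lambda_ip_i$, its weights are $\lambda_i^2w_i$, and $(V^\lambda)^\mu=V^{\lambda\mu}$. Hence every unitary TQFT is, in a unique way, the twist by $\sqrt w$ of a normalised one, and $w$ is arbitrary.

We now use two theorems of Penneys [Pe, Theorems C and A]:

* Shaded planar C\*-algebras with finite-dimensional box spaces are equivalent to pairs $(\mathcal C,X)$ as in (3), equipped with a unitary dual functor.
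* Up to unitary equivalence, there is exactly one unitary dual functor for which every simple object has equal left and right dimensions.

If $\psi(p_i)=1$ for all $i$, this equality of dimensions implies (S). Conversely, (S) implies it, because $\mathrm{ev}_N$ is independent of $z$. The traces of a unitary dual functor are positive and faithful. So normalised theories correspond to pairs $(\mathcal C,X)$, which proves (3).

Suppose $\dim P_{0_\pm}=1$ and $P_1\ne0$. In the normalised theory both loops have the value $\delta=\|1_{P_1}\|^2>0$, and (S) is sphericality. These are exactly the subfactor planar algebras, which proves (4). The normalised theory is the theory $V_P$ of [KPS], after rescaling $P_k$ by $\delta^{k/2}$. ∎

For later use, let $S^2_{+-}$ be the sphere with one white and one black hemisphere. In case (4), undoing the twist gives
$$\delta=V(S^2_{+-})/\sqrt{w_+w_-}.\tag{3}$$

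## 4. Proof of Theorem B

Let $G$ be a finite bipartite multigraph with vertex classes $I_\pm$. Label intervals and regions by vertices of the appropriate class. Label marked points and strings by edges joining the two adjacent labels.

Define $V_G$ by taking the labellings of a 1-manifold as an orthonormal basis. A matrix coefficient of $V_G(M)$ is the number of labellings of $M$ with the given boundary labels. This is a normalised unitary TQFT that ignores $\Pi$, and its matrix $D$ is the adjacency matrix of $G$. The *state sum with weights $w$* is $V_G^{\sqrt w}$.

Euler twists preserve $\dim P_k$, $D$ and condition (1). So we may assume that $V$ is normalised.

**The inequality.** Consider the bipartite graph with an edge $ij$ whenever $D_{ij}\neq0$. For a closed walk $\gamma$ based at $i$, let $X_\gamma$ be the tensor product of the components of $X$ and $\bar X$ along $\gamma$. Write $d$ for the quantum dimension. Frobenius reciprocity and multiplicativity of $d$ give
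$$\dim P_k=\sum_\gamma\dim\mathrm{Hom}(1,X_\gamma),\qquad \operatorname{Tr}((DD^T)^k)=\sum_\gamma d(X_\gamma).$$
The sums run over closed walks of length $2k$ based in $I_+$.

We have $\dim\mathrm{Hom}(1,X_\gamma)\le d(X_\gamma)$, which proves the inequality. Equality holds exactly when $X_\gamma$ is a multiple of $1_i$. Call such a walk *trivial*. Both numbers are invariant under cyclic rotation of $\gamma$, so triviality is too.

**(1) ⇒ (2).** Take a torus with $2k$ parallel essential strings. If $\Pi$ is one circle meeting each string once, the value is $\dim P_k$. If $\Pi$ is one circle parallel to the strings, the value is $\operatorname{Tr}((DD^T)^k)$. Their equality is the Cardy condition; compare [DKR].

**(2) ⇒ (3).** All closed walks of length $2m$ are trivial. So are the shorter ones, because adding a backtrack to $\gamma$ produces an object that contains $X_\gamma$. A longer closed walk repeats a vertex of the smaller class. After a rotation it is a concatenation of two shorter closed walks. By induction, every closed walk is trivial.

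Put $\mathcal C_{ij}=1_i\otimes\mathcal C\otimes1_j$. Since $X$ generates, $1_i$ is the only simple object of $\mathcal C_{ii}$. So each simple $U\in\mathcal C_{ij}$ satisfies $U\otimes\bar U\cong1_i$, and each nonzero $\mathcal C_{ij}$ has exactly one simple object.

Take a connected component of the graph, with $n$ vertices and a base vertex $o$. The corresponding summand of $\mathcal C$ acts on $\bigoplus_j\mathcal C_{jo}\simeq\mathrm{Hilb}^n$. This gives a unitary tensor functor to $\mathrm{Mat}_n(\mathrm{Hilb})$. It is bijective on simple objects, hence an equivalence.

Thus $D$ is an integer matrix, and it determines $(\mathcal C,X)$ among the theories satisfying (2). Let $G$ have adjacency matrix $D$. Then $V_G$ satisfies (1), hence (2), so $V\cong V_G$ by Theorem A. The graph and the weights are recovered as $D$ and $w$.

**(3) ⇒ (1)** is immediate.

**Sharpness.** For $m\ge2$, let $\mathcal C$ consist of $2m\times2m$ matrices of $\mathbb Z/2$-graded Hilbert spaces. Let $X$ be a sum of simple objects along the edges of a $2m$-cycle, exactly one of which is odd. Equality then holds for $k<m$ and fails for $k=m$. ∎

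## 5. Proof of Theorem D

A 3-manifold of bounded Heegaard genus can be swept out by 2-cycles of bounded size. Such a sweepout carries no homology in a group whose subgroups of small rank are all free. A geometric version of this idea appears in [BCW].

Such groups have large rank. We therefore embed them in a two-generator group $\Gamma$ and build a chain-level retraction with universal bounds. The formula for the retraction is inspired by the extension of quasi-cocycles in [FPS].

Chains have integer coefficients, and $\|\cdot\|$ is the $\ell^1$-norm.

### 5.1 Sweepouts

**Lemma 1.** For each $g$ there is an integer $L$ with the following property. Every closed oriented 3-manifold of Heegaard genus at most $g$ has a singular fundamental cycle $\tau_1+\dots+\tau_n$, with each $\tau_j$ plus or minus a simplex, such that $\|\partial(\tau_1+\dots+\tau_j)\|\le L$ for all $j$.

*Proof.* By stabilising, assume that the genus is $g$. Fix a relative fundamental chain $h$ of the handlebody $H$, and put $z=\partial h$. Fix finitely many diffeomorphisms $\phi_s$ that generate the mapping class group of $\partial H$ as a monoid. Fix 3-chains $c_s$ in $\partial H$ with $\partial c_s=\phi_{s*}z-z$.

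The manifold with gluing map $\phi_{s_1}\cdots\phi_{s_r}$ has the fundamental cycle
$$h+\sum_{j=1}^r(\phi_{s_1}\cdots\phi_{s_{j-1}})_*c_{s_j}-h',$$
where $h'$ is the copy of $h$ in the second handlebody. After each displayed term, the boundary of the partial sum has norm at most $\|z\|$. Listing the simplices of each term one at a time, we may take $L=\|z\|+4\max(\|h\|,\max_s\|c_s\|)$. ∎

### 5.2 The group

Kapovich and Weidmann [KW] proved that for each $m$ there is a constant $C(m)$ with the following property. An $m$-generated group acting isometrically on a $\delta$-hyperbolic space, with $\delta>0$, is free or contains a nontrivial element of translation length at most $\delta C(m)$.

By residual finiteness, a closed oriented hyperbolic 3-manifold has finite covers whose shortest closed geodesics are arbitrarily long. So for each $m$ we can fix a closed oriented hyperbolic 3-manifold $W_m$ such that every $m$-generated subgroup of $K_m=\pi_1W_m$ is free.

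Put $K'=K_1*K_2*\cdots$ and $K=\langle y\rangle*K'$, where $y$ has infinite order. The group $K$ is torsion-free. Let $k_2,k_3,\dots$ be nontrivial elements that generate $K'$. Generate $K$ by
$$s_1=y,\qquad s_i=y^{20i}k_iy^{-20i}\quad(i\ge2),$$
and let $d$ now denote the word metric.

*These generators satisfy no nontrivial relation of length at most 12.* Indeed, such a relation has exponent sum zero in $s_1$. So it is a word in the elements $s_1^es_is_1^{-e}$ with $|e|\le6$ and $i\geq 2$. These elements have infinite order and lie in distinct free factors $y^jK'y^{-j}$ of the normal closure of $K'$. They therefore freely generate a free group, and the relation is trivial.

Let $a$ and $b$ have orders 2 and 3, and set
$$r_i=s_i\prod_{j=1}^{100}\big((ab)^{100i+j}ab^{-1}\big),\qquad \Gamma=\big(K*\langle a\rangle*\langle b\rangle\big)\big/\langle\!\langle r_1,r_2,\dots\rangle\!\rangle.$$
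The relators show that $a$ and $b$ generate $\Gamma$.

Put $q_i=1000i$. The syllable length of $r_i$ satisfies $|r_i|>20q_i$. Any subword of length $q_i$ of the cyclic word $r_i$ contains a whole block $(ab)^nab^{-1}$ together with the preceding letter. The exponents $n$ are all distinct, and $bab$ does not occur in any $r_j^{-1}$. Therefore:

> **(U)** A subword of length $q_i$ of the cyclic word $r_i^{\pm1}$ occurs in only one position among all the cyclic words $r_j^{\pm1}$.

In particular, the relators satisfy the small cancellation condition $C'(1/6)$ over the free product. Under this condition the free factors embed in the quotient [LS, Chapter V, §9]. So $K$, $\langle a\rangle$ and $\langle b\rangle$ embed in $\Gamma$.

### 5.3 A projection from $\Gamma$ to $K$

Define a 2-complex $Y$ as follows. Its vertices are the elements of $\Gamma$ and the left cosets of the three factors. Each element is joined by an edge to the three cosets that contain it. A path from $\gamma$ through a coset to $\gamma f$ *reads* the letter $f$. For each $\gamma$ and $i$, attach a 2-cell along the loop at $\gamma$ that reads $r_i$. This cell has perimeter $2|r_i|$.

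Reduced edge loops at the identity read exactly the elements of the normal closure of the $r_i$. So $Y$ is simply connected. Geodesics in $Y$ are taken in the 1-skeleton.

For a coset $v$ of $K$ and $x\in\Gamma$, let $\mathrm{dir}_v(x)\subset v$ be the set of neighbours of $v$ that lie on a geodesic from $v$ to $x$. The next lemma is in the spirit of Strebel's classification of geodesic triangles [St].

**Lemma 2.** Suppose some geodesic from $x$ to $x'$ avoids $v$. If $h\in\mathrm{dir}_v(x)$ and $h'\in\mathrm{dir}_v(x')$, then $d(1,h^{-1}h')\le2$.

*Proof.* Assume $h\neq h'$. Take geodesics from $v$ through $h$ to $x$, and through $h'$ to $x'$. If they meet again, stop at the first meeting point. Otherwise join them by a minimal subpath of the geodesic that avoids $v$. This gives an embedded loop through $h,v,h'$. It consists of at most three geodesics, so it has at most two break points other than $v$.

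By van Kampen's lemma the loop bounds a reduced diagram $\Delta$, which is a topological disc. An *arc* of $\Delta$ is a maximal path whose inner vertices have valence two.

Consider an interior arc on a face of type $r_i$. If its length were at least $2q_i+2$, it would read at least $q_i$ letters. By (U), the faces on its two sides would then be mirror images, which is impossible in a reduced diagram. So each interior arc is shorter than one sixth of the perimeter of each adjacent face.

Each face corner at $v$ reads a letter $s_i^{\pm1}$. It therefore suffices to show that there are at most two corners at $v$. Suppose there are at least three.

Suppress all vertices of valence two. Give each corner the angle $2\pi/3$ at an interior vertex and $\pi/2$ at a boundary vertex. The curvature of a vertex is $2\pi$ (interior) or $\pi$ (boundary), minus the sum of its angles. The curvature of a face is $2\pi-\sum(\pi-\text{angle})$. By Euler's formula the total curvature is $2\pi$.

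Every vertex has curvature at most zero, and $v$ has negative curvature. There are three kinds of faces.

* A face with no boundary arc has at least seven corners, so its curvature is negative.
* A face with two or more boundary arcs has at least four right angles, so its curvature is at most zero.
* A face with exactly one boundary arc has at least two right angles, so its curvature is at most $\pi$. If that arc has no break point in its interior, it is geodesic, and so it is at most half the perimeter. The face then has at least four interior arcs, hence at least three more corners, and its curvature is at most zero.

So at most two faces have positive curvature, and each contributes at most $\pi$. The total is less than $2\pi$, a contradiction. ∎

Taking $x=x'$ shows that $\mathrm{dir}_K(x)$ is a nonempty subset of $K$ of diameter at most 2.

The group $K$ acts freely on such subsets. Indeed, if $k$ preserves one that contains $h$, then all powers of $h^{-1}kh$ have length at most 2. As there are no short relations, the shortest words for these powers form a bounded subgroup of the free group on the $s_i$. Hence $k=1$.

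We can therefore choose a point in each such subset, $K$-equivariantly. Let $\rho(x)$ be the point chosen in $\mathrm{dir}_K(x)$. Then $\rho:\Gamma\to K$ is left $K$-equivariant and is the identity on $K$.

**Lemma 3.**

1. Let $x_0,x_1,x_2\in\Gamma$. For all but at most three cosets $K\gamma$, the triple $(\rho(\gamma x_i))_i$ has a repeated entry or has diameter at most 4.
2. If $x,x'\in K$ and $\gamma\notin K$, then $d(\rho(\gamma x),\rho(\gamma x'))\le2$.

*Proof.* Put $v=\gamma^{-1}K$, so that $\mathrm{dir}_K(\gamma x)=\gamma\,\mathrm{dir}_v(x)$. Say that $v$ *separates* $x$ and $x'$ if it lies on every geodesic between them. If it does not, Lemma 2 gives $d(\rho(\gamma x),\rho(\gamma x'))\le2$.

Distinct elements of $K$ are joined by a geodesic of length two through the vertex $K$. This proves (2).

For (1), if $v$ separates at most one of the three pairs, the diameter is at most 4. Otherwise $v$ separates one point, say $x_0$, from both of the others. All cosets of $K$ with this property lie on one geodesic starting at $x_0$. Let $v'$ be the one farthest from $x_0$.

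Suppose $v\ne v'$, and let $i\in\{1,2\}$. Every geodesic from $v$ to $x_i$ extends to a geodesic from $x_0$ to $x_i$, so it passes through $v'$. Hence these geodesics are exactly the concatenations of a geodesic from $v$ to $v'$ with one from $v'$ to $x_i$. It follows that
$$\mathrm{dir}_v(x_1)=\mathrm{dir}_v(v')=\mathrm{dir}_v(x_2),$$
with $\mathrm{dir}_v(v')$ defined in the same way. So $\rho(\gamma x_1)=\rho(\gamma x_2)$. Each of the three points therefore accounts for at most one exceptional coset. ∎

### 5.4 A bounded retraction on chains

For a torsion-free group $F$, let $O_*(F)$ be the oriented chain complex of the full simplex with vertex set $F$. Simplices with a repeated vertex are zero. This is a free resolution of $\mathbb Z$, so its complex of coinvariants $\bar O_*(F)$ computes $H_*(F)$.

Define a $K$-equivariant chain map $\theta:O_*(K)\to O_*(K)$ as follows.

* It is the identity on vertices.
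* It sends an edge of diameter at most 4 to the unique geodesic between its ends in the Cayley graph. It fixes all other edges.
* It kills simplices of dimension at least 2 and diameter at most 4. This is compatible with $\partial$, because a closed path of length at most 12 in the Cayley graph is zero as a chain.
* For the other simplices, choose one $\sigma$ in each orbit. Let $\theta\sigma$ be the cone on the cycle $\theta\partial\sigma$ from a vertex of $\sigma$, and extend equivariantly.

The image of a simplex of dimension $1,2,3$ has norm at most $4,12,48$ respectively.

For $n\ge2$, define a map from the homogeneous bar complex of $\Gamma$ by
$$\Phi(x_0,\dots,x_n)=\sum_{K\gamma\in K\backslash\Gamma}\theta[\rho(\gamma x_0),\dots,\rho(\gamma x_n)]\ \in\ \bar O_n(K).$$
Each term depends only on the coset. A nonzero term has distinct vertices and diameter greater than 4. So its coset is exceptional in Lemma 3(1) for some triple, and there are at most $3\binom{n+1}3$ nonzero terms.

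The sum is invariant under left translation by $\Gamma$, so $\Phi$ is defined on coinvariants. It satisfies $\partial\Phi=\Phi\partial$ on chains of degree at least 3. Moreover,
$$\|\Phi\sigma\|\le36\quad(\dim\sigma=2),\qquad\|\Phi\sigma\|\le576\quad(\dim\sigma=3).\tag{4}$$

If all the $x_i$ lie in $K$, then by Lemma 3(2) only the trivial coset contributes, and $\Phi(x_0,\dots,x_n)=\theta[x_0,\dots,x_n]$. This comes from an augmentation-preserving map of free resolutions. So $\Phi_*:H_3(\Gamma)\to H_3(K)$ is a left inverse to the map induced by $K\subset\Gamma$.

### 5.5 Conclusion

Given $g$, take $L$ from Lemma 1 and put $m=144L+1728$. Let $\Phi_m$ be $\Phi$ followed by the map induced by the retraction $K\to K_m$. It also satisfies (4). Define
$$\omega=(\Phi_m)_*:H_3(\Gamma)\to H_3(K_m)=\mathbb Z.$$
Then $\omega$ takes the value 1 on the image of $[W_m]$.

Let $W$ have Heegaard genus at most $g$, and let $f:W\to B\Gamma$. The standard chain map from singular chains to the bar complex sends simplices to simplices. So we may regard the cycle $\sum_{j=1}^n\tau_j$ of Lemma 1 as a bar cycle that represents $f_*[W]$.

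Put $c_j=\Phi_m(\tau_1+\dots+\tau_j)$ and $z_j=\partial c_j$. Then $c_0=0$ and $z_0=z_n=0$. By (4),
$$\|z_j\|\le36L,\qquad\|c_j-c_{j-1}\|\le576.$$

A simplex $[y_0,\dots,y_r]$ of $\bar O_*(K_m)$ determines the subgroup generated by the $r$ elements $y_0^{-1}y_i$. For a subgroup $F\le K_m$, the simplices whose subgroup lies in $F$ span a copy of $\bar O_*(F)$.

Let $F_j$ be generated by the subgroups of the simplices of $z_j$. It has rank at most $72L$, so it is free and $H_2(F_j)=0$. Choose $d_j\in\bar O_3(F_j)$ with $\partial d_j=z_j$, taking $d_0=d_n=0$.

The chain
$$(c_j-c_{j-1})-(d_j-d_{j-1})$$
is a 3-cycle. It lies in $\bar O_3(F)$ for a subgroup $F$ of rank at most $72L+72L+3\cdot576=m$. This $F$ is free, so the cycle is a boundary. Summing over $j$ shows that $c_n$ is a boundary. Hence $\omega(f_*[W])=0$. ∎

## 6. Proof of Theorem C

We construct TQFTs by a finite path integral in the style of Dijkgraaf–Witten theory [FQ], and then apply Theorem A. Fix $\Gamma$, $g$ and $\omega$ as in Theorem D.

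### 6.1 Fields and their action

Put $G_+=\langle a\rangle$, $G_-=\langle b\rangle$ and $B=BG_+\vee BG_-$. The space $B$ is aspherical. A *field* on a shaded circle or surface is a map to $B$ that sends the closed white part into $BG_+$ and the closed black part into $BG_-$. Strings and marked points therefore go to the base point.

A *state* $u$ on $S_k$ assigns an element of $G_+$ to each white interval and an element of $G_-$ to each black interval, so that the ordered product is trivial in $\Gamma$. Fix a field $f_u$ on $S_k$ that realises $u$. Each circle $S_{0_\pm}$ has a single state, for which $f_u$ is constant.

Form $B'$ from $B$ by attaching a 2-cell along $f_u$ for every state on every $S_k$ with $k\geq1$. Each $f_u$ now has a preferred extension to a disc in $B'$. For $S_{0_\pm}$ we use the constant extension. Attach further cells to $B'$ to obtain a space $E=B\Gamma$.

Since $H_3(B;\mathbb R)=0$, we have $H_3(B';\mathbb R)=0$. So $H_3(E;\mathbb R)$ embeds in $H_3(E,B';\mathbb R)$. Extend $\omega$ to a real linear functional on the latter space.

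For a morphism $M$, cap the boundary circles of $\Sigma$ with discs to get a closed surface $\hat\Sigma$. Attach 2-handles along $\Pi$ to one side of $\hat\Sigma\times[0,1]$, and fill the resulting spheres with balls. The result is a union of handlebodies $H(M)$ with boundary $\hat\Sigma$.

Moves II and III preserve $H(M)$ relative to its boundary; move III adds cancelling pairs of handles. Also, $H(M''\circ M')$ is obtained by gluing $H(M')$ to $H(M'')$ along the matching caps.

Let $\mathcal F(M;u,u')$ be the space of fields on $\Sigma$ that equal $f_u$ on the inputs and $f_{u'}$ on the outputs. The preferred discs extend such a field $f$ to a map $\hat\Sigma\to B'$. Call $f$ *admissible* if it sends every circle of $\Pi$ to a loop that is null-homotopic in $E$.

Since $E$ is aspherical, $f$ is admissible exactly when it extends to a map $\tilde f:H(M)\to E$. The extension is unique up to homotopy relative to the boundary. Define the *action*
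$$A(f)=\omega\big(\tilde f_*[H(M),\hat\Sigma]\big)\in\mathbb R.$$
It depends only on the component of $f$ in $\mathcal F(M;u,u')$. It changes sign when the orientation is reversed. It adds under composition, because the caps map into $B'$.

### 6.2 The theories $V_t$

The space $\mathcal F(M;u,u')$ is a product, over the regions $R$, of spaces of maps $R\to BG_\pm$ with prescribed boundary values. So it has finitely many components, each aspherical with finite fundamental group.

For $t\in\mathbb R$, let $V_t$ assign to a shaded 1-manifold the Hilbert space with its states as an orthonormal basis. Put
$$\langle u',V_t(M)u\rangle=2^{-n_+/2}\,3^{-n_-/2}\sum_{[f]\ \mathrm{admissible}}\frac{e^{itA(f)}}{|\pi_1(\mathcal F(M;u,u'),f)|},\tag{5}$$
where $n_\pm$ is the number of boundary circles of colour $0_\pm$.

**Lemma 4.** $V_t$ is a unitary TQFT on $\mathcal D$.

*Proof.* By §6.1, formula (5) is invariant under the three moves. It is also compatible with disjoint unions, permutations and $\dagger$.

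On the cylinder over $S_k$, fields exist only when $u=u'$, and they then form a contractible space. On the cylinder over $S_{0_\pm}$ there are $|G_\pm|$ components, each contractible. In both cases the capped maps extend over the ball with values in $B'$, so $A=0$. Hence identities are preserved.

Consider a composite along a 1-manifold $S$. Restricting fields to $S$ is a fibration. An admissible field restricts to the component of some $f_u$, because the circles of $S$ belong to $\Pi$ and the groups $G_\pm$ embed in $\Gamma$. That component is aspherical. Its fundamental group $J$ is the product of one copy of $G_\pm$ for each circle of $S$ of colour $0_\pm$.

The fibre over $f_u$ is the product of the field spaces of the two halves. A field in this fibre is admissible exactly when both halves are, and its action is the sum of their actions.

By the homotopy exact sequence, a component of the total space over this base component meets the fibre in
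$$|J|\cdot|\pi_1(\text{fibre})|\big/|\pi_1(\text{total space})|$$
components. So the weighted sum for the composite equals $|J|^{-1}$ times the sum over $u$ of the products of the weighted sums for the two halves. The prefactors in (5) supply exactly this factor $|J|^{-1}$. ∎

We have $\dim P_{0_\pm}=1$. We also have $\dim P_1=1$, because $G_+\cap G_-$ is trivial in $\Gamma$. Formula (5) gives
$$w_+=\tfrac12,\qquad w_-=\tfrac13,\qquad V_t(S^2_{+-})=1.$$
By Theorem A(4) and equation (3), $V_t$ is an Euler twist of $V_{P^t}$ for an irreducible subfactor planar algebra $P^t$ of index $\delta^2=6$.

For a closed morphism $M$ with white part $\Sigma_+$ and black part $\Sigma_-$,
$$V_{P^t}(M)=2^{\chi(\Sigma_+)/2}\,3^{\chi(\Sigma_-)/2}\,V_t(M).\tag{6}$$
The planar algebra $P=P^0$ does not depend on $\omega$, so it does not depend on $g$.

### 6.3 The theories agree up to genus $g$

Let $M$ be closed and connected, of genus at most $g$, and let $f$ be admissible. We claim that $A(f)=0$.

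Cap the boundary of a region $R$ to get a closed surface $\hat R$. Since $f$ is constant on $\partial R$, it defines a class in $H^1(\hat R;G_\pm)$. The group $G_\pm$ is cyclic, so this class lifts to an integral class. If $\hat R$ has positive genus, the lift is a multiple of the class dual to a nonseparating simple closed curve.

Complete that curve to a system of disjoint curves that avoid the caps and cut $\hat R$ into a planar surface. The class vanishes on every curve of the system.

These systems, for all regions, together with $\ell$, cut $\Sigma$ into planar pieces. All their curves map to null-homotopic loops in $B$. Since $B$ is aspherical, $f$ extends to a map $H'\to B$ on the handlebody $H'$ that they define.

We obtain a map to $E$ from the closed 3-manifold $W=H(M)\cup_\Sigma\overline{H'}$, which has Heegaard genus at most $g$. Since $H'$ maps into $B'$, the image of $[W]$ in $H_3(E,B')$ is $\tilde f_*[H(M),\Sigma]$. Theorem D now gives $A(f)=0$.

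By (5) and (6), $V_{P^t}(M)$ is independent of $t$. The disconnected case follows by multiplicativity.

### 6.4 The planar algebras are distinct

By Theorem D there is a map $W\to E$ on whose fundamental class $\omega$ equals 1. Choose a Heegaard splitting $W=H\cup_\Sigma\overline{H'}$. The handlebody $H'$ is homotopy equivalent to a graph, and $\pi_1B\to\Gamma$ is onto. So after a homotopy, $H'$ maps into $B$.

Replace the wedge point of $B$ by an interval, and make the map on $\Sigma$ transverse to its midpoint. Let $\ell$ be the preimage of the midpoint, and shade the two sides white and black. Collapsing the interval gives a field $f_0$, homotopic in $B$ to the original map.

Let $\Pi$ be a meridian system of $H$ transverse to $\ell$. This defines a closed morphism $M$ with $H(M)=H$. The field $f_0$ is admissible, and $A(f_0)=1$.

By (5) and (6),
$$\operatorname{Re}V_{P^t}(M)=\sum_{[f]}c_f\cos(tA(f))$$
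is a finite sum with coefficients $c_f>0$ that do not depend on $t$. At least one $A(f)$ is nonzero. So this function is strictly decreasing on $[0,\varepsilon]$, where $\varepsilon=\pi/\max_f|A(f)|$.

By Theorem A, isomorphic subfactor planar algebras have the same closed values. Hence the $P^t$ with $0\le t\le\varepsilon$ are pairwise non-isomorphic. ∎
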